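\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\eps}{\varepsilon}

\title{Long Range Scattering for Hartree Type Equations\\
in Gevrey Spaces\\[2mm]
\large Modified wave operators from a single stability estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ginibre and Velo on
modified wave operators for the Schr\"odinger equation with nonlinearity
$\kappa\,t^{\mu-\gamma}(|\nabla|^{\mu-n}|u|^2)u$. The theorem concerns
asymptotic states of arbitrary size in Gevrey spaces of order $1/\nu$, for
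$n\ge1$, $0<\gamma\le1$ and $0<\mu\le n-2+2\nu\le n$. We write the equations
for the amplitude and for the phase with a common transport term and prove one
stability estimate for the resulting system. Existence, uniqueness, continuity
and the rate of convergence all follow from that estimate. No hypothesis is
added, and continuity is obtained in a stronger topology.
\end{abstract}

\noindent AMS Classification: Primary 35P25. Secondary 35B40, 35Q55.

\noindent Key words: modified wave operators, Hartree equation, Gevrey spaces,
stability estimate.

\section{Introduction}

This paper is concerned with the modified wave operators for the Hartree type
equation
\begin{equation}\label{eq}
i\partial_t u+\tfrac12\Delta u
=\kappa\,t^{\mu-\gamma}\bigl(|\nabla|^{\mu-n}|u|^2\bigr)u ,
\qquad x\in\R^n,\quad t\ge1,
\end{equation}
where $n\ge1$, $\kappa\in\R$, $0<\gamma\le1$ and $0<\mu\le n$. The choice
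$\mu=\gamma<n$ gives the Hartree equation with potential proportional to
$|x|^{-\gamma}$. The choice $\mu=n$ gives the cubic Schr\"odinger equation with
a time dependent coupling.

For $\gamma\le1$ the interaction has long range, and the free evolution must be
corrected by a phase before it can be compared with a solution. For $\gamma=1$
and small asymptotic states this was done in \cite{Oz,GO}. Small solutions with
$\gamma<1$ were studied in \cite{HKaN,HKN} by means of a system for an amplitude
and a phase, whose loss of derivatives is compensated by a time dependent
analytic or Gevrey norm. Ginibre and Velo constructed the modified wave
operators for large data, first in Sobolev spaces for $\mu\le n-2$
\cite{GV1,GV2}, and then in Gevrey spaces of order $1/\nu$ for
$\mu\le n-2+2\nu$ \cite{GV}. The latter result, Proposition 7.5 of \cite{GV},
reaches dimensions one and two and the cubic equation. It is the theorem that we
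prove here.

Later work has gone in other directions. For part of the range of parameters,
the loss of regularity between asymptotic state and solution was removed in
\cite{Na,GV14}. Large asymptotic states of finite regularity for the critical
nonlinear Schr\"odinger equation are treated in \cite{KM1,SW2}, subcritical
powers in \cite{KM2,SW1}, and small solutions with a soft Coulomb potential in
\cite{YY}. Carles and Gallo \cite{CG1,CG2} use a lighter version of the
framework of \cite{GV}, with $\nu=1$, for semiclassical problems on bounded time
intervals. None of these papers covers the range of \cite{GV}, and we know of no
proof of the full statement other than the original one.

That proof develops a Cauchy theory at finite initial time by parabolic
regularization, with separate estimates for solutions, for their higher norms
and for their differences. It then solves two auxiliary transport equations at
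infinity, estimates the solution against theirs, and lets the initial time tend
to infinity. We replace all this by one estimate, Proposition \ref{stab}, for
the difference of two approximate solutions. Four observations make this
possible.
\begin{itemize}
\item The phase equation need not be differentiated. If $P$ is the part of
$\nabla\varphi\cdot\nabla v$ in which $\varphi$ has the lower frequency, then
$\frac12|\nabla\varphi|^2=P(\varphi,\varphi)$. Both equations then have the same
transport term, and the remaining terms obey the Sobolev product rule.
\item The truncated asymptotic expansion is smooth enough to be one of the two
approximate solutions. The a priori estimate is thus a special case of the
difference estimate, and existence reduces to an ordinary differential equation.
\item The sizes in time of the terms of that expansion are moments of one
function, so that their products are estimated by H\"older's inequality.
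\item The a priori estimate also holds with a slightly larger Gevrey radius.
This gives strong continuity and strong convergence without compactness
arguments.
\end{itemize}

The spaces, the amplitude-phase system, its asymptotic expansion, the increasing
radius and the relative weight of amplitude and phase are those of \cite{GV},
which builds on \cite{HKN}. Lemma \ref{transport} is a form of the integration
by parts used there, and our argument for continuity in the data follows
theirs. Solving for the difference with an asymptotic form is the method of
\cite{Oz}, applied to amplitude-phase systems in \cite{GVws}. The operator $P$
is a variant of Bony's paraproduct \cite{Bo}. Galerkin approximation in time
dependent Gevrey norms goes back to \cite{FT,LO}, and the use of a high norm for
bounds and a low norm for convergence is classical \cite{Ka}. No result of those
papers is used in the proofs.

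Section 2 introduces the auxiliary system, and Section 3 the spaces and the
bilinear estimates. The stability estimate is proved in Section 4, and the
asymptotic expansion is estimated in Section 5. We solve the auxiliary system in
Section 6 and return to $u$ in Section 7, where the theorem is stated as
Proposition \ref{main}. Remarks \ref{compare} and \ref{misprint} compare it with
the statement in \cite{GV}, one formula of which needs a correction.

We denote by $Fv=\widehat v$ the unitary Fourier transform, and by $\vee$ and
$\wedge$ the maximum and the minimum. In convolution integrals we always write
$\zeta=\xi-\eta$. Constants $c,C$ may depend on $n,\kappa,\mu,\gamma,\nu,p$, on
the indices of the spaces and on the function $\rho'$ of Section 3, but not on
the Gevrey radius itself. Constants $A$ may depend in addition on a bound $a$
for the norm of the asymptotic state. Item numbers of \cite{GV} refer to its
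arXiv version.

\section{Heuristics}

The formulas of this section are exact and will be used later. Only its last
paragraph is informal. Let $M$ be multiplication by $\exp(i|x|^2/2t)$ and let
$(Dv)(x)=(it)^{-n/2}v(x/t)$. A function $u=MDv$ solves \eqref{eq} if and only if
\[
i\partial_tv+(2t^2)^{-1}\Delta v=t^{-\gamma}g(v,v)v,\qquad
g(v,v')=\kappa|\nabla|^{\mu-n}\re(v\overline{v'}).
\]
Substitution shows that $u=MDe^{-i\varphi}w$ solves \eqref{eq} whenever the
complex amplitude $w$ and the real phase $\varphi$ solve the auxiliary system
\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_tw&=i(2t^2)^{-1}\Delta w+t^{-2}L(\varphi,w),\\
\partial_t\varphi&=(2t^2)^{-1}|\nabla\varphi|^2+t^{-\gamma}g(w,w),
\end{aligned}\right.
\end{equation}
where $L(\varphi,w)=\nabla\varphi\cdot\nabla w+\frac12(\Delta\varphi)w$. Define
\begin{equation}\label{P}
\widehat{P(\varphi,v)}(\xi)=-(2\pi)^{-n/2}\int_{|\zeta|\le|\eta|}
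(\zeta\cdot\eta)\,\widehat\varphi(\zeta)\,\widehat v(\eta)\,d\eta ,
\qquad S=L-P .
\end{equation}
Then $P$ is real on real arguments,
$\nabla\varphi\cdot\nabla\psi=P(\varphi,\psi)+P(\psi,\varphi)$, and the symbol
of $S$ is bounded by $\frac32|\zeta|^2$. For the pair $U=(w,\varphi)$, the
system \eqref{sys} reads $\partial_tU=B(U)$, with
\begin{equation}\label{B}
B(U)=\Bigl(i(2t^2)^{-1}\Delta w+t^{-2}P(\varphi,w)+t^{-2}S(\varphi,w)\,,\
t^{-2}P(\varphi,\varphi)+t^{-\gamma}g(w,w)\Bigr).
\end{equation}

Given an asymptotic state $u_+$ and an integer $p\ge0$, set $w_0=w_+=Fu_+$ and
define $\varphi_0,w_1,\varphi_1,\dots,w_p,\varphi_p$ successively by
\begin{equation}\label{hier}
\left\{\begin{aligned}
\partial_tw_m&=t^{-2}\sum_{i+j=m-1}L(\varphi_i,w_j),&& w_m(\infty)=0,\\
\partial_t\varphi_m&=t^{-2}\sum_{i+j=m-1}P(\varphi_i,\varphi_j)
+t^{-\gamma}\sum_{i+j=m}g(w_i,w_j),&&\varphi_m(1)=0 .
\end{aligned}\right.
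\end{equation}
These are the functions of \cite[(2.18)--(2.21)]{GV}. We look for a solution
close to
\begin{equation}\label{Phi}
\Phi=(W_p,\phi_p)=\sum_{0\le m\le p}(w_m,\varphi_m).
\end{equation}

Let $(q,\psi)=U-\Phi$. Apart from transport, $\psi$ acts on $q$ with coefficient
$t^{-2}$ and a loss of two derivatives, while $q$ acts on $\psi$ with
coefficient $t^{-\gamma}$ and a gain of $n-\mu$ derivatives. When we integrate
backwards in time, a Gevrey radius that increases at the rate $\rho'$ supplies
$\nu$ derivatives in each equation, whence the condition $\mu\le n-2+2\nu$.
Measured against $\rho'$, the product of the two coefficients is
$t^{-2-\gamma}\rho'^{-2}$. This can tend to zero although $\rho'$ is integrable,
and so the data need not be small.

\section{Gevrey spaces and preliminary estimates}

Let $0<\nu\le1$ and $\lambda=\mu-n+2$. Fix $\alpha\ge0$ with
$n/2-\mu<\alpha<n/2$. For a radius $\rho\ge0$ we set
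\[
[\xi]=|\xi|\vee1,\qquad \{\xi\}=|\xi|\wedge1,\qquad f(\xi)=\exp(\rho[\xi]^\nu),
\]
so that $f(\xi)\le f(\zeta)f(\eta)$. The Hilbert spaces $K^m_\rho$ of amplitudes
and $Y^m_\rho$ of phases consist of the complex, respectively real, functions
with locally integrable Fourier transform and finite norm
\begin{equation}\label{norms}
|w|_m=\bigl\|[\xi]^mf\widehat w\bigr\|_{L^2},\qquad
|\varphi|_m=\bigl\|[\xi]^{m+2}\{\xi\}^\alpha f\widehat\varphi\bigr\|_{L^2}.
\end{equation}
These are the spaces of \cite{GV}, where $\alpha$ is called $\ell_<$. The nature
of the function tells which norm is meant. We call $m$ the index and denote the
scalar product by $\langle\cdot,\cdot\rangle_m$. Note that
$|\langle v,v'\rangle_m|\le|v|_{m-\nu/2}|v'|_{m+\nu/2}$. The orthogonal
projection onto frequencies $|\xi|\le j$ is denoted by $E_j$.

We say that $(m_1,m_2;m)$ is \emph{admissible} if
\[
m\le m_1\wedge m_2,\qquad m_1+m_2\ge0,\qquad m_1+m_2>m+n/2 .
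\]

\begin{lemma}\label{product}
Let $(m_1,m_2;m)$ be admissible. Then
\begin{equation}\label{prod}
\begin{gathered}
|S(\varphi,w)|_m\le C|\varphi|_{m_1}|w|_{m_2},\qquad
|g(w,w')|_{m-\lambda}\le C|w|_{m_1}|w'|_{m_2},\\
|\varphi w|_m\le C|\varphi|_{m_1-2}|w|_{m_2},
\end{gathered}
\end{equation}
and
\begin{equation}\label{tame}
\begin{aligned}
|S(\varphi,w)|_{m+\nu/2}&\le C\bigl(|\varphi|_{m_1+\nu/2}|w|_{m_2}
+|\varphi|_{m_1}|w|_{m_2+\nu/2}\bigr),\\
|g(w,w')|_{m-\lambda+\nu/2}&\le C\bigl(|w|_{m_1+\nu/2}|w'|_{m_2}
+|w|_{m_1}|w'|_{m_2+\nu/2}\bigr).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be the shortest of $\xi,\eta,\zeta$, and let
$\alpha'=\alpha\vee(n-\mu-\alpha)$, so that $0\le\alpha'<n/2$. Since
$f(\xi)\le f(\zeta)f(\eta)$, each estimate in \eqref{prod} follows if the map
$(v_1,v_2)\mapsto\int G\,v_1(\zeta)v_2(\eta)\,d\eta$ is bounded from
$L^2\times L^2$ to $L^2$, where
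\[
G=[\xi]^m[\zeta]^{-m_1}[\eta]^{-m_2}\{\omega\}^{-\alpha'} .
\]
The two longer vectors have comparable lengths. The sum of their exponents in
$G$ is $m-m_1$, $m-m_2$ or $-m_1-m_2$, and is therefore nonpositive. Hence
\[
G\le C\chi(\omega)\le C\bigl(\chi(\xi)+\chi(\zeta)+\chi(\eta)\bigr),\qquad
\chi=[\cdot]^{m-m_1-m_2}\{\cdot\}^{-\alpha'}\in L^2 .
\]
The inequalities of Schwarz and Young bound each of the three contributions by
$\|\chi\|_{L^2}\|v_1\|_{L^2}\|v_2\|_{L^2}$. Inserting
$[\xi]^{\nu/2}\le[\zeta]^{\nu/2}+[\eta]^{\nu/2}$ gives \eqref{tame}.
\end{proof}

\begin{lemma}\label{transport}
Let $\varphi$ be a phase. Let $s=m$ if $v$ is an amplitude and $s=m+2$ if $v$ is
a phase. Then
\begin{align}
|P(\varphi,v)|_m&\le C|\varphi|_{m_1}|v|_{m+1}
&&\text{if } s\ge0,\ m_1>n/2-1,\label{Pa}\\
|\re\langle P(\varphi,v),v\rangle_m|&\le C|\varphi|_{m_1}|v|_{m+\nu/2}^2
&&\text{if } s\ge\nu/2,\ m_1>n/2-\nu,\label{Pb}
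\end{align}
where in \eqref{Pb} we assume that $|v|_{m+1-\nu/2}<\infty$.
\end{lemma}

\begin{proof}
Write $|v|_m=\|\Theta\widehat v\|_{L^2}$. The weight $\Theta$ is nondecreasing
in $|\xi|$. By the Schwarz inequality,
\begin{equation}\label{L1}
\bigl\|[\zeta]^{s'}f\widehat\varphi\bigr\|_{L^1}\le C|\varphi|_{m_1}
\qquad\text{for } m_1+2>s'+n/2 .
\end{equation}
In \eqref{P} we have $|\xi|\le2|\eta|$, hence
$\Theta(\xi)\le Cf(\zeta)\Theta(\eta)$. Young's inequality and \eqref{L1} with
$s'=1$ give \eqref{Pa}.

Up to a constant, the left side of \eqref{Pb} is the modulus of
\[
\re\iint_{|\zeta|\le|\eta|}\Theta(\xi)^2(\zeta\cdot\eta)\,
\widehat\varphi(\zeta)\,\widehat v(\eta)\,\overline{\widehat v(\xi)}\,d\xi\,d\eta .
\]
The integral converges absolutely, by the proof of \eqref{Pa} with index
$m-\nu/2$. By Young's inequality and \eqref{L1} with $s'=2-\nu$, it suffices to
replace the multiplier $\Theta(\xi)^2\zeta\cdot\eta$ by one that is bounded by
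\begin{equation}\label{goal}
C[\zeta]^{2-\nu}f(\zeta)\;[\xi]^{\nu/2}\Theta(\xi)\;[\eta]^{\nu/2}\Theta(\eta).
\end{equation}
In the region $|\xi|<|\zeta|\le|\eta|$ the multiplier itself has this bound,
because $[\eta]\le2[\zeta]$ and $[\cdot]^{-\nu/2}\Theta$ is nondecreasing.

The remaining region $|\zeta|\le|\xi|\wedge|\eta|$ is invariant under the
exchange of $\xi$ and $\eta$. Since $\varphi$ is real, conjugating and
exchanging the variables allows us to replace the multiplier there by
\begin{equation}\label{symm}
\tfrac12\,\zeta\cdot\bigl(\Theta(\xi)^2\eta-\Theta(\eta)^2\xi\bigr)
=\tfrac12\,\Theta(\xi)\Theta(\eta)\;\zeta\cdot(\theta\eta-\theta^{-1}\xi),
\qquad\theta=\Theta(\xi)/\Theta(\eta).
\end{equation}
By symmetry we may assume that $|\eta|\le|\xi|$, so that $\theta\ge1$ and
$|\xi|\le2|\eta|$. Let $\tau=([\zeta]/[\eta])^{1-\nu}$. Then
$|\zeta|/|\eta|\le[\zeta]/[\eta]\le\tau\le1$, and
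\[
\log\theta\le(s+\alpha)|\zeta|/|\eta|+\rho[\eta]^{\nu-1}[\zeta]
\le\tau\bigl(C+\rho[\zeta]^\nu\bigr).
\]
Convexity of the exponential gives
$1-\theta^{-1}\le\theta-1\le C\tau f(\zeta)$. Therefore
\[
|\theta\eta-\theta^{-1}\xi|\le|\zeta|+(\theta-1)(|\eta|+|\xi|)
\le C\tau[\eta]f(\zeta)=C[\zeta]^{1-\nu}[\eta]^\nu f(\zeta),
\]
and \eqref{symm} is bounded by \eqref{goal}.
\end{proof}

We now make the assumptions that remain in force for the rest of the paper. With
$\bar\lambda=\lambda\vee1$, the indices satisfy
\begin{gather}
k\ge1-\nu/2,\quad \ell>n/2-\nu,\quad k-\nu\le\ell\le k+\nu-\lambda,\quad
2k>\ell+\lambda-\nu+n/2,\label{kl}\\
k_+>n/2,\qquad k_+\ge\bigl((k+2-\nu)\vee(\ell+\lambda+1)\bigr)+p\bar\lambda .
\label{k+}
\end{gather}
Such indices exist exactly when $\lambda\le2\nu$. Let $\rho'$ be a positive
integrable $\mathcal C^1$ function on $[1,\infty)$, and define
\begin{equation}\label{fns}
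\begin{gathered}
N_m(t)=\int_0^t(s\vee1)^{-(m+1)\gamma}\,ds\quad(m\ge-1),\\
h_0=t^{-\gamma}/\rho',\qquad \eps=t^{-2}h_0/\rho',\qquad
h(t)=\sup_{s\ge t}\eps(s)N_p(s).
\end{gathered}
\end{equation}
We assume that
\begin{equation}\label{H}
h_0\ \text{is nondecreasing},\qquad h(t)\to0\quad\text{as } t\to\infty .
\end{equation}
If $(p+2)\gamma>1$, this holds for $\rho'=t^{-1-\epsilon_0}$ with
$0<2\epsilon_0<\gamma\wedge((p+2)\gamma-1)$. If also $(p+1)\gamma<1$, then $h$ is
of order $t^{1-(p+2)\gamma+2\epsilon_0}$.

\begin{lemma}\label{time}
$N_m$ is nonincreasing in $m$, $N_{-1}=t$, and for $t\ge1$ and $m\ge0$,
\begin{gather}
N_iN_j\le N_0N_{i+j}\quad(i,j\ge0),\qquad
N_iN_j\le tN_{i+j+1}\quad(i,j\ge-1),\label{N1}\\
\int_t^\infty s^{-2}N_m\,ds\le Ct^{-1}N_m(t),\qquad
\int_1^ts^{-2}N_0N_m\,ds\le CN_{m+1}(t),\label{N2}\\
t^{1-\gamma}\le N_0\le Ch_0\le Cth,\qquad \eps\le h .\label{N3}
\end{gather}
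\end{lemma}

\begin{proof}
By H\"older's inequality $\log N_m$ is convex in $m$, which gives \eqref{N1}.
Clearly $N_m\ge t^{1-(m+1)\gamma}$, and the first part of \eqref{N2} follows by
an integration by parts. In the second part, the integral is bounded if
$\gamma\ge3/4$, since then $N_m\le N_0\le4t^{1/4}$. If $\gamma<3/4$, then
$N_0\le4t^{1-\gamma}$, and an integration by parts gives
$\int_1^ts^{-1-\gamma}N_m\,ds\le\gamma^{-1}N_{m+1}(t)$. Next,
$N_0=1+\int_1^t\rho'h_0\,ds\le Ch_0$, and $\eps\le h$ because $N_p\ge1$.
Finally $\rho'$ is nonincreasing and integrable, so that $t\rho'\le C$ and
$h_0/t=\eps\,t\rho'\le Ch$.
\end{proof}

For $\rho_\infty>0$ we use the two time dependent radii
\begin{equation}\label{radii}
\rho(t)=\rho_\infty-\int_t^\infty\rho'(s)\,ds,\qquad
\trho(t)=\tfrac12\bigl(\rho(t)+\rho_\infty\bigr),
\end{equation}
and only intervals $I\subset[1,\infty)$ on which $\rho\ge0$. Thus
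$\rho<\trho<\rho_\infty$. Norms of $v(t)$ are taken with the radius at time $t$,
and continuity in $t$ refers to $F^{-1}(f\widehat v)$ in the space of radius
zero. For an amplitude or a phase $v$, and for a pair $Z=(q,\psi)$, we set
\begin{gather*}
\|v\|_{m,I}=\sup_I|v|_m+\Bigl(\int_I\rho'\,|v|^2_{m+\nu/2}\,dt\Bigr)^{1/2},\\
|Z|_\sigma=h_0|q|_{k+\sigma}+|\psi|_{\ell+\sigma},\qquad
\|Z\|_{\sigma,I}=\|h_0q\|_{k+\sigma,I}+\|\psi\|_{\ell+\sigma,I}.
\end{gather*}
Differences will be measured by $\|Z\|_{\sigma,I}$, and solutions by
$\|h_0^{-1}U\|_{\sigma,I}$. As in \cite{GV}, $\mathcal X^{k,\ell}_\rho(I)$ is
the space of pairs $(w,\varphi)\in\mathcal C(I,K^k_\rho\oplus Y^\ell_\rho)$ with
$\|w\|_{k,I}+\|\varphi\|_{\ell,I}<\infty$.

\begin{lemma}\label{tails}
Let $I$ be compact, and consider a family of functions of $t\in I$ that is
uniformly bounded at radius $\trho$ for one index. Then it is uniformly bounded
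at radius $\rho$ for every index. Within that family, continuity in $t$ and
uniform convergence hold at radius $\rho$ for every index as soon as they hold at
radius zero for one index.
\end{lemma}

\begin{proof}
On $I$ the difference $\trho-\rho$ has a positive lower bound. This gives the
first statement, and shows that $(1-E_j)v\to0$ as $j\to\infty$, at radius $\rho$
and for every index, uniformly over $I$ and over the family. For $|\xi|\le j$
all the weights in question are equivalent and are continuous in $t$.
\end{proof}

\section{Stability estimate for the auxiliary system}

The following proposition holds with either of the radii $\rho$ and $\trho$.

\begin{proposition}\label{stab}
Let $I=[t_1,t_2]$ and $b\ge1$. Let $(\sigma,E)$ be either $(0,E_j)$ or
$(\nu-1,1)$. Let $U,U'$ be continuous pairs such that
\begin{equation}\label{hyp}
\|h_0^{-1}U\|_{0,I}\le b,\qquad\|h_0^{-1}U'\|_{\sigma+1-\nu,I}\le b,
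\end{equation}
and assume that $Z=U-U'$ satisfies
\[
Z=EZ,\qquad\partial_tZ=E\bigl(B(U)-B(U')+R\bigr).
\]
There are constants $c,C>0$, independent of $j$, such that $b^2h(t_1)\le c$
implies
\begin{equation}\label{est}
\|Z\|_{\sigma,I}\le Cbd,\qquad
d=|Z(t_2)|_\sigma+\Bigl(\int_I\rho'^{-1}|R|^2_{\sigma-\nu/2}\,dt\Bigr)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $U=(w,\varphi)$, $U'=(w',\varphi')$, $Z=(q,\psi)$, $R=(R^{(1)},R^{(2)})$
and $Q=h_0q$. Set $k'=k+\sigma$ and $\ell'=\ell+\sigma$. By \eqref{kl} we have
$k'\ge\nu/2$ and $\ell'>n/2-1$. We may assume that $d<\infty$, and we must
estimate the finite quantities
\[
x=\|Q\|_{k',I},\qquad y=\|\psi\|_{\ell',I}.
\]
Since $t^{-2}h_0=\eps\rho'$ and $t^{-\gamma}=\rho'h_0$, it follows from \eqref{B}
that $h_0\partial_tq=i(2t^2)^{-1}\Delta Q+EG_1$ and $\partial_t\psi=EG_2$, where
\begin{align*}
G_1&=\eps\rho'\bigl\{P(\varphi/h_0,Q)+S(\varphi/h_0,Q)+P(\psi,w')+S(\psi,w')
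\bigr\}+h_0R^{(1)},\\
G_2&=\eps\rho'\bigl\{P(\varphi/h_0,\psi)+P(\psi,\varphi'/h_0)\bigr\}
+\rho'g(Q,w+w')+R^{(2)}.
\end{align*}
The time derivative of the weight $f^2$ is at least $\rho'[\xi]^\nu f^2$, for
both radii. Moreover $h_0$ is nondecreasing, $i\Delta$ is skew-adjoint and
$Z=EZ$. Hence
\begin{equation}\label{energy}
\begin{aligned}
\partial_t|Q|_{k'}^2&\ge\rho'|Q|^2_{k'+\nu/2}+2\re\langle G_1,Q\rangle_{k'},\\
\partial_t|\psi|_{\ell'}^2&\ge\rho'|\psi|^2_{\ell'+\nu/2}
+2\langle G_2,\psi\rangle_{\ell'} .
\end{aligned}
\end{equation}
We use \eqref{energy} integrated from $t$ to $t_2$. To justify it, one applies
a frequency cutoff to $Z$ and removes the cutoff by dominated convergence. This
is legitimate because in both cases $\|Z\|_{\sigma+1-\nu,I}<\infty$, so that by
\eqref{Pa} and \eqref{tame} the functions $G_1$ and $G_2$ are square integrable
over $I$ with indices $k'-\nu/2$ and $\ell'-\nu/2$.

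The terms $P(\varphi/h_0,Q)$ and $P(\varphi/h_0,\psi)$ are estimated by
\eqref{Pb} with $m_1=\ell$. For the other two terms in $P$, \eqref{Pa} gives
\begin{align*}
|P(\psi,w')|_{k'-\nu/2}&\le C|\psi|_{\ell'}\,|w'|_{k'+1-\nu/2},\\
|P(\psi,\varphi'/h_0)|_{\ell'-\nu/2}&\le
C|\psi|_{\ell'}\,|\varphi'/h_0|_{\ell'+1-\nu/2},
\end{align*}
and the last factors are bounded by $b$ in $L^2(I,\rho'dt)$, by \eqref{hyp}. The
terms $S(\varphi/h_0,Q)$, $S(\psi,w')$ and $g(Q,w+w')$ are estimated by
\eqref{tame} with the respective triples
\[
(\ell,k';k'-\nu),\qquad(\ell',k;k'-\nu),\qquad(k',k;\ell'+\lambda-\nu).
\]
These are admissible by \eqref{kl}; note that $\ell'+k=\ell+k'>(n-\nu)/2\ge0$.

Each bilinear term thus contributes to \eqref{energy} a product of three norms,
two of which are controlled in $L^2(I,\rho'dt)$ and one in $L^\infty(I)$. With
$\delta=h(t_1)\ge\sup_I\eps$, the Schwarz inequality in time yields
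\[
x^2\le C\bigl(d^2+dx+\delta b\,x(x+y)\bigr),\qquad
y^2\le C\bigl(d^2+dy+\delta b\,y^2+b\,xy\bigr).
\]
If $\delta b$ is small, this gives $x\le C(d+\delta by)$ and $y\le C(d+bx)$. If
$\delta b^2$ is small, we conclude that $x+y\le Cbd$.
\end{proof}

\section{Asymptotic functions}

From now on $w_+\in K^{k_+}_{\rho_\infty}$ has norm at most $a$. We show that
$\Phi$ is an approximate solution to which Proposition \ref{stab} applies.

\begin{proposition}\label{profile}
The formulas \eqref{hier} and \eqref{Phi} define
$\Phi\in\mathcal C^1([1,\infty),K^{k+1}_{\rho_\infty}\oplus
Y^{\ell+1}_{\rho_\infty})$, and $\Phi(t)$ depends continuously on $w_+$. At
radius $\rho_\infty$,
\begin{equation}\label{size}
|W_p-w_+|_{k+1}\le At^{-1}N_0,\qquad|\phi_p|_{\ell+1}\le AN_0 .
\end{equation}
At radius $\trho$, the remainder $R=B(\Phi)-\partial_t\Phi$ and $\Phi$ satisfy
\begin{equation}\label{rem}
\Bigl(\int_t^\infty\rho'^{-1}|R|^2_{-\nu/2}\,ds\Bigr)^{1/2}\le Ah(t),\qquad
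\|h_0^{-1}\Phi\|_{1-\nu,[t,\infty)}\le A .
\end{equation}
\end{proposition}

\begin{proof}
We work at radius $\rho_\infty$ until further notice. Let
$k_m=k_+-m\bar\lambda$ and $\ell_m=k_m-\lambda$. By \eqref{k+},
$k_p\ge k+2-\nu\ge k+1$ and $\ell_p\ge\ell+1$. We prove by induction that
\begin{equation}\label{ind}
|w_m|_{k_m}\le At^{-1}N_{m-1},\qquad|\varphi_m|_{\ell_m}\le AN_m,
\qquad0\le m\le p .
\end{equation}
The bilinear maps in \eqref{hier} are bounded between the corresponding spaces.
For $P$ this follows from \eqref{Pa}, since $\bar\lambda\ge1$. For $S$ and $g$
it follows from \eqref{prod}, since $(\ell_i,k_j;k_{i+j+1})$ and
$(k_i,k_j;k_{i+j})$ are admissible when $k_+>n/2$. In particular \eqref{ind}
holds for $w_0$ and for $\varphi_0=(N_0-1)g(w_+,w_+)$. If \eqref{ind} holds for
the factors, then \eqref{N1} and \eqref{N3} give
\begin{equation}\label{terms}
\begin{gathered}
t^{-2}|\varphi_i|_{\ell_i}|w_j|_{k_j}\le At^{-2}N_{i+j},\qquad
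t^{-2}|\varphi_i|_{\ell_i}|\varphi_j|_{\ell_j}\le At^{-2}N_0N_{i+j},\\
t^{-\gamma}|w_i|_{k_i}|w_j|_{k_j}\le At^{-2}N_0N_{i+j-1}.
\end{gathered}
\end{equation}
For $m\ge1$ we thus obtain first $|\partial_tw_m|_{k_m}\le At^{-2}N_{m-1}$ and
then $|\partial_t\varphi_m|_{\ell_m}\le At^{-2}N_0N_{m-1}$, and \eqref{N2}
completes the induction. The estimates \eqref{size} follow, and so does the
second part of \eqref{rem}, since $N_0\le Ch_0$ and $\rho'\in L^1$. Each
$w_m(t)$ and $\varphi_m(t)$ is obtained by evaluating a bounded real multilinear
map at $(w_+,\dots,w_+)$, and is therefore continuous in $w_+$.

By \eqref{hier}, $R=(i(2t^2)^{-1}\Delta W_p+R_1,R_2)$, where, with
$0\le i,j\le p$ in the sums,
\[
R_1=t^{-2}\sum_{i+j\ge p}L(\varphi_i,w_j),\qquad
R_2=t^{-2}\sum_{i+j\ge p}P(\varphi_i,\varphi_j)
+t^{-\gamma}\sum_{i+j>p}g(w_i,w_j).
\]
We apply \eqref{Pa}, then \eqref{prod} with the admissible triples
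$(\ell+1,k+1;k)$ and $(k+1,k+1;\ell+\lambda)$, and finally \eqref{terms}. This
gives
\[
h_0|R_1|_k+|R_2|_\ell\le At^{-2}(h_0+N_0)N_p\le A\rho'\eps N_p\le A\rho'h .
\]
Since $\rho'\in L^1$ and $h$ is nonincreasing, $(R_1,R_2)$ satisfies the first
part of \eqref{rem}.

For the term in $\Delta W_p$ we use $t^{-2}h_0\le\rho'h$ and
$k_p+\nu/2\ge k+2-\nu/2$. It then suffices to bound
$\int\rho'|W_p|^2_{k_p+\nu/2}\,dt$ at radius $\trho$. Now
\[
|\widehat W_p(t,\xi)|\le\widehat V(\xi):=|\widehat w_+(\xi)|
+\int_1^\infty|\partial_s\widehat W_p(s,\xi)|\,ds,\qquad
\int_1^\infty\rho'[\xi]^\nu e^{2\trho[\xi]^\nu}dt\le e^{2\rho_\infty[\xi]^\nu}.
\]
The integral in question is therefore at most $|V|_{k_p}^2$ at radius
$\rho_\infty$. This is bounded by Minkowski's inequality, because
$|\partial_tW_p|_{k_p}\le At^{-2}N_0$ is integrable.
\end{proof}

\section{Cauchy problem at infinity for the auxiliary system}

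\begin{proposition}\label{cauchy}
Given $a$, there is a constant $A$ such that the following holds whenever
\begin{equation}\label{T}
T\ge2,\qquad Ah(T)\le1,\qquad\rho(T)\ge0 .
\end{equation}

\noindent{\rm(1)} The system \eqref{sys} has a solution $U=(w,\varphi)$ on
$[T,\infty)$, continuous at radius $\rho$ for every index, such that at radius
$\trho$
\begin{equation}\label{rate}
\|U-\Phi\|_{0,[t,\infty)}\le Ah(t)\qquad\text{for all } t\ge T .
\end{equation}

\noindent{\rm(2)} It is the only solution such that
$(w,h_0^{-1}\varphi)\in\mathcal X^{k,\ell}_\rho([T,\infty))$ and such that
$|U-\Phi|_{\nu-1}\to0$ at radius $\rho$ as $t\to\infty$.

\noindent{\rm(3)} On the ball of radius $a$ in $K^{k_+}_{\rho_\infty}$, the map
$w_+\mapsto U$ is continuous into $\mathcal C(I,K^m_\rho\oplus Y^m_\rho)$, for
every $m$ and every compact interval $I\subset[T,\infty)$.
\end{proposition}

\begin{proof}
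Let $b-2$ be the bound for $h_0^{-1}\Phi$ in \eqref{rem}. We take $A$ in
\eqref{T} so large that $b^2h(T)\le c$.

\medskip\noindent
\underline{Part (1)}. For $j>T$, consider the problem
\begin{equation}\label{ode}
\partial_tZ_j=E_j\bigl(B(\Phi+Z_j)-\partial_t\Phi\bigr),\qquad Z_j(j)=0 .
\end{equation}
By Lemmas \ref{product} and \ref{transport}, this is an ordinary differential
equation in the Hilbert space $E_j(K^0_0\oplus Y^0_0)$, whose right side is a
polynomial of degree two with coefficients continuous in $t$. We solve it
backwards from $t=j$ and set $U_j=\Phi+Z_j$. The right side of \eqref{ode}
equals $E_j(B(U_j)-B(\Phi)+R)$. As long as $t\ge T$ and
$\|h_0^{-1}Z_j\|_{0,[t,j]}\le1$ at radius $\trho$, Proposition \ref{stab} applies
to $U_j$ and $\Phi$ with $\sigma=0$. Together with \eqref{rem} it gives
\begin{equation}\label{apriori}
\|Z_j\|_{0,[t,j]}\le A_1h(t)\qquad\text{at radius }\trho,
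\end{equation}
where $A_1$ depends only on $a$. We enlarge $A$ so that $A\ge A_1$ and so that
\eqref{T} implies $A_1h(T)\le h_0(1)/2$. Then \eqref{apriori} yields
$\|h_0^{-1}Z_j\|_{0,[t,j]}\le1/2$. By continuity in $t$, the solution $Z_j$
exists on $[T,j]$ and satisfies \eqref{apriori} there, and
$\|h_0^{-1}U_j\|_{0,[T,j]}\le b-1$.

We now pass to the radius $\rho$. Fix $T<t_1<t_2$ and take $j\ge t_2$. By
\eqref{ode},
\[
\partial_tU_j=B(U_j)-(1-E_j)\bigl(B(U_j)-\partial_t\Phi\bigr).
\]
By Lemma \ref{tails}, $U_j$ and $\partial_t\Phi$ are bounded on $[T,t_2]$ for
every index, uniformly in $j$. So is $B(U_j)$, by \eqref{prod} and \eqref{Pa}.
The last term therefore tends to zero for every index, uniformly on $[T,t_2]$.
Proposition \ref{stab} on $[T,t_2]$ with $\sigma=\nu-1$, and \eqref{apriori} at
time $t_2$, give
\begin{equation}\label{limsup}
\limsup_{j,j'\to\infty}\|U_j-U_{j'}\|_{\nu-1,[T,t_1]}\le CbA_1h(t_2).
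\end{equation}
As $t_2$ is arbitrary, the left side vanishes. By Lemma \ref{tails}, $U_j$
converges for every index, uniformly on compact intervals, and the limit $U$
solves \eqref{sys}. Fatou's lemma gives \eqref{rate}, as well as
$\|h_0^{-1}U\|_{0,[T,\infty)}\le b-1$.

\medskip\noindent
\underline{Part (2)}. Let $U'$ be another such solution and let
$b'=b\vee\|h_0^{-1}U'\|_{0,[T,\infty)}$. Choose $t_1\ge T$ with
$b'^2h(t_1)\le c$. Proposition \ref{stab} with $\sigma=\nu-1$ gives
\[
\|U-U'\|_{\nu-1,[t_1,t_2]}\le Cb'\,|U(t_2)-U'(t_2)|_{\nu-1}\to0
\qquad\text{as } t_2\to\infty .
\]
Let then $T'\ge T$ be the smallest time such that $U'=U$ on $[T',\infty)$, and
suppose that $T'>T$. The function $t\mapsto\|h_0^{-1}U'\|_{0,[t,\infty)}$ is
continuous and is at most $b-1$ at $T'$. It is thus at most $b$ at some
$t\in[T,T')$. Proposition \ref{stab} shows that $U'=U$ on $[t,T']$, a
contradiction.

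\medskip\noindent
\underline{Part (3)}. Let $\Phi'$ and $U'$ be associated with another state
$w'_+$ in the ball. For $T<t_1<t_2$, Proposition \ref{stab} and \eqref{rate}
give
\[
\|U-U'\|_{\nu-1,[T,t_1]}\le
Cb\bigl(|\Phi(t_2)-\Phi'(t_2)|_{\nu-1}+2Ah(t_2)\bigr).
\]
We let $w'_+\to w_+$, then $t_2\to\infty$, and apply Lemma \ref{tails}.
\end{proof}

\section{Asymptotics and wave operators for $u$}

Let $J=x+it\nabla$, so that $JMD=MD\,i\nabla$, and let
$\langle J\rangle=(1+|J|^2)^{1/2}$. We define
\[
X^m_\rho(I)=\bigl\{u:\ D^*M^*u\in\mathcal C(I,K^m_\rho)\bigr\}.
\]
We can now state the theorem. Norms of time dependent functions are taken at
radius $\rho(t)$.

\begin{proposition}\label{main}
Let $n\ge1$, $0<\nu\le1$, $0<\mu\le n-2+2\nu$ and $0<\gamma\le1$, and let
$p\ge0$ be an integer with $(p+2)\gamma>1$. Let $k,\ell,k_+$ satisfy \eqref{kl}
and \eqref{k+}, and let $\rho$ be given by \eqref{radii}, with $\rho'$ satisfying
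\eqref{H}. Let $a>0$ and let $T$ satisfy \eqref{T}. Then the following holds for
every $u_+$ such that $Fu_+$ has norm at most $a$ in $K^{k_+}_{\rho_\infty}$.

\smallskip\noindent{\rm(1)} The equation \eqref{eq} has exactly one solution
$u\in X^k_\rho([T,\infty))$ of the form $u=MDe^{-i\varphi}w$, where $(w,\varphi)$
solves \eqref{sys}, $(w,N_0^{-1}\varphi)\in\mathcal X^{k,\ell}_\rho([T,\infty))$
and
\begin{equation}\label{conv}
h_0|w-W_p|_{k-1+\nu}\to0,\qquad|\varphi-\phi_p|_{\ell-1+\nu}\to0
\qquad\text{as } t\to\infty .
\end{equation}

\noindent{\rm(2)} The modified wave operator $\Omega:u_+\mapsto u$ so defined is
injective.

\smallskip\noindent{\rm(3)} $\Omega$ is continuous into the norm topology of
$X^m_\rho(I)$, for every $m$ and every compact interval $I\subset[T,\infty)$.

\smallskip\noindent{\rm(4)} For $t\ge T$,
\begin{equation}\label{asym}
\bigl\|\langle J\rangle^kf(J)\bigl(e^{i\phi_p(t,x/t)}u(t)-MDFu_+\bigr)
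\bigr\|_{L^2}\le Ah(t).
\end{equation}

\noindent{\rm(5)} Let $2\le r\le\infty$ and $\delta(r)=n/2-n/r$. Let
$m=\delta(r)$ if $r<\infty$, let $m>n/2$ if $r=\infty$, and set
$\beta=\nu^{-1}(m-k)\vee0$. Then for $t\ge T$,
\begin{equation}\label{Lr}
\bigl\|u(t)-e^{-i\phi_p(t,x/t)}MDFu_+\bigr\|_{L^r}
\le A\,\rho(t)^{-\beta}\,t^{-\delta(r)}h(t).
\end{equation}
\end{proposition}

\begin{proof}
The triple $(\ell+2,k;k)$ is admissible. Applying the last estimate in
\eqref{prod} to each term of the exponential series, we obtain at any radius
\begin{equation}\label{exp}
|(e^{-i\varphi}-1)w|_k\le\bigl(e^{C|\varphi|_\ell}-1\bigr)|w|_k .
\end{equation}

\noindent\underline{Parts (1) and (3)}. Let $(w,\varphi)$ be given by Proposition
\ref{cauchy}. It is smooth in $x$ and $\mathcal C^1$ in $t$, so that
$u=MDe^{-i\varphi}w$ solves \eqref{eq}. The properties of $(w,\varphi)$ listed in
Part (1) follow from \eqref{size} and \eqref{rate}. Uniqueness follows from
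Proposition \ref{cauchy}, part (2), since $N_0\le Ch_0$. By \eqref{exp},
$e^{-i\varphi}w$ is bounded in $K^k_{\trho}$ on compact intervals, uniformly in
$u_+$. By Proposition \ref{cauchy} and \eqref{L1}, it is continuous in $t$ with
values in $L^2$, and depends continuously on $u_+$ in $\mathcal C(I,L^2)$. Lemma
\ref{tails} now gives $u\in X^m_\rho([T,\infty))$ for every $m$, and Part (3).

\medskip\noindent\underline{Parts (4) and (5)}. Let $\psi=\varphi-\phi_p$ and
$v=e^{-i\psi}w-w_+$. The left side of \eqref{asym} is at most $C|v|_k$. By
\eqref{exp}, \eqref{rate}, \eqref{size} and \eqref{N3},
\[
|v|_k\le\bigl(e^{C|\psi|_\ell}-1\bigr)|w|_k+|w-W_p|_k+|W_p-w_+|_k\le Ah .
\]
The left side of \eqref{Lr} equals $t^{-\delta(r)}\|v\|_{L^r}$. Sobolev's
inequality and the bound $[\xi]^{m-k}\le C\rho^{-\beta}f(\xi)$ give
$\|v\|_{L^r}\le C\rho^{-\beta}|v|_k$.

\medskip\noindent\underline{Part (2)}. By \eqref{hier}, the functions
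$d_m=\sum_{i+j=m}w_i\overline{w_j}$ satisfy $d_0=|w_+|^2$ and
\[
\partial_td_m=t^{-2}\sum_{i+j=m-1}\nabla\cdot(d_j\nabla\varphi_i),\qquad
d_m(\infty)=0\qquad(m\ge1).
\]
The equation for $\varphi_m$ contains the amplitudes only through $d_m$. Hence
$\phi_p$ depends only on the modulus $|w_+|$. If $\Omega u_+=\Omega u'_+$, then
$e^{-i\phi_p}w_+-e^{-i\phi'_p}w'_+\to0$ in $L^2$ by \eqref{asym}. This gives in
turn $|w_+|=|w'_+|$, $\phi_p=\phi'_p$ and $w_+=w'_+$.
\end{proof}

\begin{remark}\label{compare}
Proposition \ref{main} contains Proposition 7.5 of \cite{GV}. The conditions
\eqref{kl} and \eqref{k+} are their (3.48), (7.18) and (6.38), and $N_0-1$ is
their $\bar h_0$, which is comparable to $N_0$ for $t\ge2$. They also assume that
$h_0$ is nondecreasing. Their (6.39) and (6.40) require nonincreasing functions
$h_1,h_2,h_3$, tending to zero, such that in particular
\[
h_2\ge t^{-2}\rho'^{-1}\bar N_p,\qquad h_3\ge h_0h_2,\qquad
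h_1\ge t^{-2}\rho'^{-1}h_3/h_2 .
\]
Here $\bar N_p(t)=\int_1^ts^{-\gamma}\bar h(s)^p\,ds$, with
$\bar h(s)=\int_1^\infty(s\vee s')^{-1}s'^{-\gamma}ds'\ge s^{-\gamma}$. Thus
$\bar N_p\ge N_p-1$, and it follows that $h\le Ch_3$ on $[2,\infty)$ and that
$\eps\le h_1$. So \eqref{H} holds, and \eqref{asym} and \eqref{Lr} imply their
(7.23) and (7.24).

Their time $T$ is fixed by a condition (6.41) which implies $A'h_1(T)\le1$ for a
suitable $A'$ depending on $a$. Such a condition also works here. Indeed, if
$T_a\ge2$ satisfies $Ah(T_a)\le1$ and we take $A'=2/\eps(T_a)$, then
$h_1(T)<h_1(T_a)$, and so $T>T_a$.

Our Part (3) implies their continuity statements, which are in norm for indices
below $k$ and weak at the index $k$. Finally, their estimates (6.72)--(6.75)
place their solution in the uniqueness class of Part (1). Hence $\Omega$ is the
operator of their Definition 7.4, as their Part (2) asserts.
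\end{remark}

\begin{remark}\label{misprint}
Formula (7.21) of \cite{GV} is printed with $Fu_+$ where \eqref{conv} has $W_p$.
The two conditions coincide for $p=0$, and by \eqref{size} they are equivalent
whenever $h_0N_0/t\to0$. In the remaining cases the printed condition fails in
general. Indeed, for $p\ge1$ we have $W_p-w_+=w_1+o(N_0/t)$, and $w_1$ is the
fixed function $L(g(w_+,w_+),w_+)$ multiplied by a factor of exact order $N_0/t$.
For $\gamma\le1/2$, for instance, $h_0N_0/t\ge c\,t^{1-2\gamma}$ does not tend
to zero. The condition with $W_p$ is the one that their estimate (6.72)
provides.
\end{remark}

\end{document}
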